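\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmax}{\operatorname{\widetilde{max}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\title[Lelong numbers of pushforwards of Monge-Amp\`ere products]
{A Short Proof of Sera's Estimate for Lelong Numbers of Pushforwards
of Monge-Amp\`ere Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Sera bounded from below the Lelong numbers of pushforwards of
Monge-Amp\`ere products by proper holomorphic submersions. We give a short
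proof of this theorem, with the same hypotheses and constants. The Lelong
number is computed with test forms which are $dd^c$-closed near the image of
the singularities. These forms cannot distinguish the given potentials from
suitable potentials with isolated poles, to which Demailly's classical
inequality applies.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $z$ be holomorphic coordinates centred at a point $x$, and let
$d^c=\frac{i}{2\pi}(\overline\partial-\partial)$. The Lelong numbers of a
plurisubharmonic (psh) function $u$ and of a closed positive current $Q$ of
bidimension $(d,d)$ are
\[
 \nu(u,x)=\liminf_{z\to0}\frac{u(z)}{\log\|z\|},\qquad
 \nu(Q,x)=\int_{\{x\}}(dd^c\log\|z\|)^d\wedge Q .
\]
Demailly \cite{Dem93} showed that
\begin{equation}\label{eq:Dem}
 \nu(dd^cf_l\wedge\dots\wedge dd^cf_1\wedge Q,x)
 \geq\nu(f_1,x)\cdots\nu(f_l,x)\,\nu(Q,x)
\end{equation}
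for psh functions $f_j$ whose unbounded loci $L(f_j)$ have small enough
intersections; see Theorem~\ref{thm:BTD}. Here $L(f)$ is the set of points
near which $f$ is not bounded. For a closed positive $(1,1)$-current $\theta$,
we write $L(\theta)$ for the unbounded locus of its local potentials.

Throughout, $\pi\colon X\to Y$ is a proper holomorphic submersion of complex
manifolds with fibres of dimension $m$. Consider closed positive
$(1,1)$-currents $\theta_1,\dots,\theta_k$ on $X$ and a closed positive
$(p,p)$-current $T$ on $Y$. If the sets $\pi(L(\theta_j))$ lie in an analytic
set of codimension at least $k+p-m$, the Monge-Amp\`ere (MA) product of these
currents need not exist on $X$. Its pushforward can still be defined as
\begin{equation}\label{eq:def}
 \pi_*\big([\theta_k]\wedge\dots\wedge[\theta_1]\wedge\pi^*T\big)
 :=\lim_{\kappa\to\infty}
 \pi_*\big(\theta_k^{(\kappa)}\wedge\dots\wedge\theta_1^{(\kappa)}
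 \wedge\pi^*T\big),
\end{equation}
where $\theta_j^{(\kappa)}$ is obtained from a decreasing approximation of a
potential of $\theta_j$; see Section~\ref{sc:push}. This construction is due
to L\"ark\"ang, Raufi, Ruppenthal and Sera \cite{LRRS,Ser}. Powers
$[\theta]^k$ stand for repeated factors, and products of pushforwards are
defined recursively by
$\pi_*([\theta]^k)\wedge T:=\pi_*([\theta]^k\wedge\pi^*T)$. As in \cite{Ser},
classes are $\partial\overline\partial$-classes, and a form is called positive
if it is $\geq0$.

Our purpose is to give a short proof of the following result.

\begin{thm}[{Sera \cite[Thm~1.1]{Ser}}]\label{thm:main}
Let $y\in Y$, and let $\theta_1,\dots,\theta_t$ be closed positive
$(1,1)$-currents on $X$ whose classes are K\"ahler near $\pi^{-1}(y)$. There
are constants $\delta_i>0$, each determined by the class of $\theta_i$ near
$\pi^{-1}(y)$, with the following properties. Let $x\in\pi^{-1}(y)$, let $A$
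be an analytic set containing every $\pi(L(\theta_i))$, let $k_1,\dots,k_t$ be
positive integers, and put $k=k_1+\dots+k_t$.

\smallskip\noindent
\textup{(i)} If $m\leq k\leq\dim X$ and $\codim A\geq k-m$, then
\[
 \nu\Big(\pi_*\big([\theta_t]^{k_t}\wedge\dots\wedge[\theta_1]^{k_1}\big),
 y\Big)\geq\prod_{i=1}^t\min\{\nu(\theta_i,x),\delta_i\}^{k_i}.
\]
\textup{(ii)} If all $k_i\geq m$, $k-tm\leq\dim Y$ and $\codim A\geq k-tm$,
then
\[
 \nu\Big(\pi_*\big([\theta_t]^{k_t}\big)\wedge\dots\wedge
 \pi_*\big([\theta_1]^{k_1}\big),y\Big)
 \geq\prod_{i=1}^t\min\{\nu(\theta_i,x),\delta_i\}^{k_i}.
\]
\end{thm}

The restrictions on the $k_i$ not involving $A$ only exclude currents which
vanish for degree reasons. We also obtain the supplements in
\cite[Rem.~1.2]{Ser}: one can take $\delta_i=1$ for the Fubini-Study class,
and (ii) holds with a different submersion in each factor; see
Remark~\ref{rk:suppl}.

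The proof in \cite{Ser} approximates the $\theta_i$ by currents with analytic
singularities, using Demailly's regularization \cite{Dem92}. It then extends
the calculus of generalized MA products from \cite{LRSW}, estimates the Lelong
numbers of these products \cite[Thm~1.3]{Ser}, and compares the Lelong numbers
of a current and of its pushforward (on this step, see
Remark~\ref{rk:push}). We need none of these steps, and we do not revisit
\cite[Thm~1.3]{Ser}. Both parts of Theorem~\ref{thm:main} follow from one
estimate.

\begin{thm}\label{thm:key}
Let $\theta_1,\dots,\theta_k$ be closed positive $(1,1)$-currents on $X$, and
let $T$ be a closed positive $(p,p)$-current on $Y$, where
$m\leq k\leq\dim X-p$. Assume that all $\pi(L(\theta_j))$ lie in an analytic
set $A$ with $\codim A\geq k+p-m$. Assume also that, near $\pi^{-1}(y)$, the
class of $\theta_j$ contains a closed positive form $\omega_j$ and a closed
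positive current $\eta_j$ with $L(\eta_j)$ finite. Then, for every
$x\in\pi^{-1}(y)$,
\[
 \nu\Big(\pi_*\big([\theta_k]\wedge\dots\wedge[\theta_1]\wedge\pi^*T\big),
 y\Big)\geq\nu(T,y)\prod_{j=1}^k\min\{\nu(\theta_j,x),\nu(\eta_j,x)\}.
\]
\end{thm}

The idea is as follows. If the pushforward has bidimension $(d,d)$, we compute
its Lelong number with a weight $\psi=\log\|z\|+O(1)$ chosen so that
$(dd^c\psi)^d$ vanishes near $A\setminus\{y\}$. After an integration by parts,
the resulting integral involves the potentials $u_j$ of $\theta_j$ only on a
compact set where they are bounded. So it is unchanged when $u_j$ is replaced
by $\max\{u_j,v_j-C\}$, where $v_j$ is a potential of $\eta_j$ and $C$ is a
large constant. The new potentials have isolated poles, and \eqref{eq:Dem}
applies on $X$, with $\psi\circ\pi$ as $d$ of the factors.

Several ingredients come from earlier work. Test forms which are
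$dd^c$-closed near $A$ are the bump forms of \cite[Sec.~4]{LRRS}, and
Section~\ref{sc:push} follows the argument given there. The comparison with a
potential having an isolated pole was used for Segre currents by X.~Wu
\cite{Wu}. The functions $\max\{u_j,v_j-C\}$, with $C\to\infty$, occur in
Demailly's comparison theorems and in Sera's proof of (ii). What we add is a
choice of bump forms which computes the Lelong number, so that the comparison
becomes an identity for a fixed $C$.

Section~\ref{sc:prelim} lists the classical results we use and constructs the
weight. Section~\ref{sc:push} contains the integration by parts and, for
completeness, a proof that the limit \eqref{eq:def} exists. The two theorems
are proved in Section~\ref{sc:proofs}.

\section{Preliminaries}\label{sc:prelim}

\subsection{Closed positive currents}
We use the following results of Bedford-Taylor \cite{BT} and Demailly, in the
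form given in \cite[Chp.~III]{DemAG}.

\begin{thm}[{\cite[III, Thms~3.7 and 4.5, Prop.~4.9, Cor.~7.9]{DemAG}}]
\label{thm:BTD}
Let $Q$ be a closed positive current of bidimension $(e,e)$, and let
$f_1,\dots,f_l$ be psh, $l\leq e$. Assume that for each nonempty
$J\subset\{1,\dots,l\}$, the set $\bigcap_{j\in J}L(f_j)$ lies in an analytic
set of dimension at most $e-|J|$. Then the recursion $Q_0=Q$,
$Q_j=dd^c(f_jQ_{j-1})$ defines closed positive currents, and
$Q_l=dd^cf_l\wedge\dots\wedge dd^cf_1\wedge Q$ satisfies \eqref{eq:Dem}. The
currents $f_jQ_{j-1}$ and $Q_j$ are weakly continuous along sequences of psh
functions decreasing to $f_1,\dots,f_l$.
\end{thm}

By multilinearity, the definition and the continuity statement remain valid
if a fixed smooth function is added to each $f_j$ and to its approximations.
We apply them to quasipsh functions in this way.

\begin{thm}[{\cite[III, Thm~7.1]{DemAG}}]\label{thm:weight}
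Let $\psi=\log\|z\|+O(1)$ be psh near $0$ and smooth outside $0$. If $S$ is a
closed positive current of bidimension $(d,d)$, then the measure
$(dd^c\psi)^d\wedge S$ has mass $\nu(S,0)$ at $0$.
\end{thm}

We also need the support theorem \cite[III, Cor.~2.11 and 2.14]{DemAG}: a
closed current of order zero and bidimension $(d,d)$, supported in an analytic
set of dimension at most $d$, has the form $\sum\lambda_i[A_i]$, where the
$A_i$ are the $d$-dimensional irreducible components of that set.

Finally, for a closed positive current $T$ on $Y$ and $y=\pi(x)$, we have
(cf.\ \cite{Meo})
\begin{equation}\label{eq:pull}
 \nu(\pi^*T,x)\geq\nu(T,y).
\end{equation}
Indeed, let $T$ have bidimension $(e,e)$. Its trace measure gives each small
ball around $y$ at least $\nu(T,y)$ times the volume of the ball of the same
radius in $\CC^e$. In coordinates in which $\pi$ is a projection, the trace
measure of $\pi^*T$ is the product of that of $T$ with Lebesgue measure on
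$\CC^m$. So \eqref{eq:pull} follows from Fubini's theorem.

\subsection{A weight adapted to an analytic set}
Fix a regularized maximum $\rmax$, that is, a smooth convex function on
$\mathbb R^2$ which is nondecreasing in each variable and equals $\max\{a,b\}$
for $|a-b|\geq1$.

\begin{lma}\label{lm:weight}
Let $A\subset Y$ be analytic with $\dim A\leq d\leq\dim Y$, and let $y\in Y$.
On some neighbourhood $V$ of $y$, there are coordinates $z$ centred at $y$ and
a psh function $\psi=\log\|z\|+O(1)$, smooth outside $y$, such that
$(dd^c\psi)^d=0$ on an open set $W$ containing $(A\cap V)\setminus\{y\}$.
\end{lma}

\begin{proof}
For $d=0$ or $d=\dim Y$, take $\psi=\log\|z\|$ with $W=\emptyset$ or
$W=V\setminus\{y\}$, respectively. Otherwise, since the tangent cone of $A$ at
$y$ has dimension at most $d$ (see \cite[\S8]{Chi}), there are coordinates
$z=(z',z'')$, $z'\in\CC^d$, such that $\{z'=0\}$ contains no nonzero vector of
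this cone. Then $\|z''\|\leq C\|z'\|$ on $A$ near $y$, and by rescaling $z''$
we may assume $C=1/4$. Put
\[
 \psi=\rmax\{\log\|z'\|,\log\|z''\|\},\qquad
 W=\{z\in V:3\|z''\|<\|z'\|\}.
\]
On $W$ we have $\psi=\log\|z'\|$, and $(dd^c\log\|z'\|)^d=0$ for $z'\neq0$.
\end{proof}

Let $\chi$ be a cutoff function at $y$, i.e.\ $\chi\in C_c^\infty(V)$,
$0\leq\chi\leq1$ and $\chi=1$ near $y$. We set
\begin{equation}\label{eq:beta}
 \psi_s=\rmax\{\psi,\|z\|^2-s\},\qquad \beta_s=\chi\,(dd^c\psi_s)^d.
\end{equation}
The functions $\psi_s$ are smooth and psh, and they decrease to $\psi$ as
$s\to\infty$. The test forms $\beta_s$ are strongly positive and equal
$(dd^c\|z\|^2)^d$ near $y$. For large $s$ we have $\psi_s=\psi$ near
$\supp d\chi$, and hence
\begin{equation}\label{eq:K}
 \supp dd^c\beta_s\subset K:=(\supp d\chi)\setminus W .
\end{equation}
The compact set $K$ \emph{does not meet $A$ and does not depend on $s$}.

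\section{Pushforwards of MA products}\label{sc:push}
\noindent
All statements are local on $Y$. Since $\pi$ is proper, we may shrink $Y$ and
work in the following setting.

\begin{set}\label{set}
Let $\theta_j=\omega_j+dd^cu_j\geq0$, $j=1,\dots,k$, where the $\omega_j$ are
closed positive $(1,1)$-forms on $X$. Let $T$ be a closed positive
$(p,p)$-current on $Y$, and assume $k\geq m$ and $d:=\dim X-k-p\geq0$. Let
$A\subset Y$ be analytic with $\dim A\leq d$, i.e.\ $\codim A\geq k+p-m$, and
assume that the $u_j$ are locally bounded outside $\pi^{-1}(A)$.
\end{set}

For quasipsh functions $w=(w_1,\dots,w_k)$ with finite unbounded loci,
Theorem~\ref{thm:BTD} defines
\[
 M_j(w):=(\omega_j+dd^cw_j)\wedge\dots\wedge(\omega_1+dd^cw_1)\wedge\pi^*T,
 \qquad 0\leq j\leq k .
\]
It also defines $M_j(u)$ on $X\setminus\pi^{-1}(A)$. An \emph{approximation}
of $u$ is a sequence $u^{(\kappa)}$ of tuples of locally bounded functions
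such that $u_j^{(\kappa)}$ decreases pointwise to $u_j$ and
$\omega_j+dd^cu_j^{(\kappa)}\geq-\gamma$, for some closed positive form
$\gamma$ independent of $\kappa$. We put $S_\kappa:=\pi_*M_k(u^{(\kappa)})$.
These are the currents on the right of \eqref{eq:def}, and they have
bidimension $(d,d)$.

\begin{lma}\label{lm:Stokes}
Let $\beta$ be a $(d,d)$-test form on $Y$ with
$A\cap\supp dd^c\beta=\emptyset$. Then $\int S_\kappa\wedge\beta$ has a finite
limit which is independent of the approximation. If the quasipsh functions
$w_j$ have finite unbounded loci and coincide with $u_j$ near
$\pi^{-1}(\supp dd^c\beta)$, then
\[
 \lim_{\kappa\to\infty}\int S_\kappa\wedge\beta=\int M_k(w)\wedge\pi^*\beta .
\]
\end{lma}

\begin{proof}
By definition, $M_j=\omega_j\wedge M_{j-1}+dd^c(w_jM_{j-1})$. Iterating this
and integrating by parts, we get
\begin{equation}\label{eq:Stokes}
 \int M_k(w)\wedge\pi^*\beta
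 =\int\omega_k\wedge\dots\wedge\omega_1\wedge\pi^*(T\wedge\beta)
 +\int U(w)\wedge\pi^*dd^c\beta,
\end{equation}
where
$U(w)=\sum_{j=1}^k\omega_k\wedge\dots\wedge\omega_{j+1}\wedge w_jM_{j-1}(w)$.
The form $\pi^*dd^c\beta$ has compact support in $X\setminus\pi^{-1}(A)$,
where $U(u^{(\kappa)})\to U(u)$ by Theorem~\ref{thm:BTD}. So
\eqref{eq:Stokes}, applied to $u^{(\kappa)}$, shows that
$\int S_\kappa\wedge\beta$ converges to the right-hand side of
\eqref{eq:Stokes} with $U(u)$ in place of $U(w)$. For $w$ as in the statement,
$U(u)=U(w)$ near the support of $\pi^*dd^c\beta$.
\end{proof}

The rest of this section only justifies the definition \eqref{eq:def}; cf.\
\cite[Prop.~4.6]{LRRS} and \cite[Sec.~3]{Ser}.

\begin{prop}\label{pr:def}
The sequence $S_\kappa$ converges weakly to a closed positive current which is
independent of the approximation.
\end{prop}

\begin{proof}
First consider approximations with $\gamma=0$, so that $S_\kappa\geq0$. By
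Lemma~\ref{lm:Stokes}, applied to the forms \eqref{eq:beta} at an arbitrary
point, the $S_\kappa$ have locally uniformly bounded mass. Let $S$ and $S'$ be
cluster points, arising from the same approximation or from two different
ones. They agree outside $A$ by Theorem~\ref{thm:BTD}, so
$S-S'=\sum\lambda_i[A_i]$ by the support theorem. Take a form $\beta_s$ as in
\eqref{eq:beta} at a point of $A_i$, with $s$ large and with support disjoint
from the other components of $A$. Then $\int_{A_i}\beta_s>0$, while
$\int(S-S')\wedge\beta_s=0$ by Lemma~\ref{lm:Stokes}. Hence $\lambda_i=0$ for
all $i$, and $S=S'$.

In general, write each factor as
$(\omega_j+\gamma+dd^cu_j^{(\kappa)})-\gamma$ and expand. Up to sign, every
term is of the kind just treated, the factors $\gamma$ having potential $0$.
Any two approximations admit a common $\gamma$, so the limit exists and is the
same for both. The approximation $\max\{u_j,-\kappa\}$ shows that it is
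positive.
\end{proof}

\begin{rem}
In \cite{Ser}, the approximations are smooth and the limits are taken in one
factor after another. This gives the same current. Indeed, the proof of
convergence above only uses that $\omega_j+\gamma+dd^cu_j\geq0$, so it still
applies if some factors are held fixed at one stage of their approximation.
Each of the remaining factors may have its own index, because a sequence of
multi-indices with all entries tending to infinity has a subsequence which
increases in every entry. Thus all partial and joint limits exist, and the
iterated limit equals the joint one.
\end{rem}

\section{Proofs of the main results}\label{sc:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Shrinking $Y$, we may assume that we are in Setting~\ref{set}, that
$\eta_j=\omega_j+dd^cv_j$ on $X$, and that Lemma~\ref{lm:weight} holds at $y$
with $V=Y$. Let $S$ be the current \eqref{eq:def}. Fix a cutoff function
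$\chi$ at $y$, and let $\psi_s$, $\beta_s$ and $K$ be as in \eqref{eq:beta}
and \eqref{eq:K}.

Near the compact set $\pi^{-1}(K)$, the $u_j$ are bounded from below and the
$v_j$ from above. So for a large constant $C$, the functions
\[
 w_j:=\max\{u_j,\,v_j-C\}
\]
coincide with $u_j$ near $\pi^{-1}(K)$. Moreover, $\omega_j+dd^cw_j\geq0$, the
set $L(w_j)\subset L(v_j)$ is finite, and
$\nu(w_j,x)=\min\{\nu(\theta_j,x),\nu(\eta_j,x)\}$. For all large $s$,
Lemma~\ref{lm:Stokes} with $\beta=\beta_s$ gives
\begin{equation}\label{eq:identity}
 \int_Y\chi\,(dd^c\psi_s)^d\wedge S
 =\int_X(\chi\circ\pi)\,\big(dd^c(\psi_s\circ\pi)\big)^d\wedge M_k(w).
\end{equation}

We let $s\to\infty$, using Theorem~\ref{thm:BTD} on both sides. On the left,
it applies because $L(\psi)=\{y\}$. On the right, we apply it to $Q=\pi^*T$,
for which $e=k+d$, with the $k$ local psh potentials of the currents
$\omega_j+dd^cw_j$ followed by $d$ copies of $\psi\circ\pi$. Let us check its
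hypothesis. An intersection of unbounded loci which involves some $w_j$ is
finite. Any other one comes from at most $d$ copies of $\psi\circ\pi$ and
equals $\pi^{-1}(y)$, which has dimension $m\leq k=e-d$.

Hence $\mu:=(dd^c(\psi\circ\pi))^d\wedge M_k(w)$ is a well-defined positive
measure on $X$, and \eqref{eq:identity} and \eqref{eq:Dem} yield
\[
 \int_Y\chi\,(dd^c\psi)^d\wedge S=\int_X(\chi\circ\pi)\,d\mu
 \geq\mu(\{x\})
 \geq\nu(\psi\circ\pi,x)^d\,\nu(\pi^*T,x)\prod_{j=1}^k\nu(w_j,x).
\]
Since $\nu(\psi\circ\pi,x)\geq1$, it follows from \eqref{eq:pull} that
\[
 \int_Y\chi\,(dd^c\psi)^d\wedge S
 \geq\nu(T,y)\prod_{j=1}^k\min\{\nu(\theta_j,x),\nu(\eta_j,x)\}.
\]
The right-hand side does not depend on $\chi$. As $\supp\chi$ shrinks to
$\{y\}$, the left-hand side tends to $\nu(S,y)$ by Theorem~\ref{thm:weight}.
\end{proof}

The constants $\delta_i$ come from the usual construction of a logarithmic
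pole in a K\"ahler class, as in \cite[Lem.~6.1]{Ser}.

\begin{lma}\label{lm:pole}
For a K\"ahler form $\omega$ near $\pi^{-1}(y)$, there is a $\delta>0$ such
that, for each $x\in\pi^{-1}(y)$, the class of $\omega$ contains a closed
positive current $\eta$ with $L(\eta)=\{x\}$ and $\nu(\eta,x)=\delta$.
\end{lma}

\begin{proof}
Choose finitely many charts $\{\|\zeta\|<3\}$ in the domain of $\omega$ such
that the sets $\{\|\zeta\|<1\}$ cover the fibre. Let
$f(\zeta)=\tau(\zeta)\log\|\zeta\|$, where $\tau$ is a cutoff function at $0$
supported in the unit ball. Then $dd^cf\geq-C\,dd^c\|\zeta\|^2$ for some $C$.
Choose $\delta>0$ with $\delta C\,dd^c\|\zeta\|^2\leq\omega$ on
$\{\|\zeta\|\leq2\}$ in every chart. Given $x$, take a chart with
$\|\zeta(x)\|<1$, extend $f(\zeta-\zeta(x))$ by zero, and put
$\eta=\omega+\delta\,dd^cf(\zeta-\zeta(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
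Fix a K\"ahler form in the class of $\theta_i$ near $\pi^{-1}(y)$, and let
$\delta_i$ and $\eta_i$ be given by Lemma~\ref{lm:pole}.

(i) This is Theorem~\ref{thm:key} for $T=1$, with $\theta_i$ and $\eta_i$
repeated $k_i$ times.

(ii) Put $T_0=1$ and $T_i=\pi_*([\theta_i]^{k_i}\wedge\pi^*T_{i-1})$, so that
$T_t$ is the current to be estimated. By Proposition~\ref{pr:def} and
induction, $T_i$ is a closed positive $(p_i,p_i)$-current, where
$p_i=\sum_{l\leq i}(k_l-m)\leq k-tm$ is at most $\codim A$ and at most
$\dim Y$. Theorem~\ref{thm:key} gives
\[
 \nu(T_i,y)\geq\min\{\nu(\theta_i,x),\delta_i\}^{k_i}\,\nu(T_{i-1},y),
 \qquad i=1,\dots,t,
\]
and (ii) follows.
\end{proof}

\begin{rem}\label{rk:suppl}
(a) The proof allows any $\delta_i$ such that, for each $x\in\pi^{-1}(y)$, the
class of $\theta_i$ near the fibre contains a closed positive current $\eta$
with $L(\eta)$ finite and $\nu(\eta,x)\geq\delta_i$. Suppose that
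$X\subset Y\times\PP^N$, that $\pi$ is the projection, and that $\theta_i$ is
in the Fubini-Study class. Choose coordinates with $x=(0,[1:0:\ldots:0])$. The
restriction to $X$ of
\[
 \tfrac12\,dd^c\log\big(\|z\|^2|\xi_0|^2+|\xi_1|^2+\dots+|\xi_N|^2\big)
\]
shows that $\delta_i=1$ is allowed. For projectivized vector bundles, (ii)
then becomes the estimate for Segre currents in \cite[Cor.~1.5]{Ser}.

(b) The proof of (ii) is unchanged if the $i$th step uses its own submersion
$\pi_i\colon X_i\to Y$ and its own point $x_i\in\pi_i^{-1}(y)$.
\end{rem}

\begin{rem}\label{rk:push}
The argument in \cite{Ser} uses the inequality
$\nu(\pi_*Q,\pi(x))\geq\nu(Q,x)$, stated in Prop.~5.5 of the arXiv version for
all closed positive $(q,q)$-currents $Q$ on $X$ with $q\geq m$. In this
generality the inequality fails. For the projection $\CC\times\PP^1\to\CC$,
the current $Q=[\{0\}\times\PP^1]$ has Lelong number $1$ along its support,
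but $\pi_*Q=0$. The proof above does not rely on this inequality. It uses
instead that $M_k(w)$ is a product of $\pi^*T$ with at least $m$ factors
having isolated poles, which is what allows us to multiply it by
$(dd^c(\psi\circ\pi))^d$.
\end{rem}

\end{document}
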